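\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\seq}{\boldsymbol}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\lx}{\mathsf{x}}
\newcommand{\ly}{\mathsf{y}}
\newcommand{\ls}{\mathsf{s}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\ml}{\mathsf{l}}
\newcommand{\mr}{\mathsf{r}}

\begin{document}

\title{On Two Alternating Morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Endrullis and Hendriks showed that every computable infinite word can be embedded in a PD0L word, that is, a word generated by finitely many morphisms applied in rotation. They gave two embeddings. In the first, the prefixes of the given word appear as marked factors. In the second, the word is what remains after the auxiliary letters are erased. Their number of morphisms depends on the word and is very large.

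We prove that two non-erasing morphisms suffice for both embeddings, which is best possible. Moreover, two letters can carry the entire computation. For binary words the second embedding then takes three auxiliary letters, besides a start symbol that occurs once, and we prove that three is the minimum. We also show that the occurrence of a factor is undecidable for two morphisms over three letters. The main tool is a construction that places a universal machine inside a self-similar group with two generators acting on the binary tree.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A PD0L system, or D0L system with periodic control~\cite{CK}, rewrites the letters of a word by several morphisms in rotation. The smallest format that goes beyond a single morphism has two morphisms and two letters. For example, applying
\[
  h_0 : 1\to 1,\ 2\to 11 \qquad\text{and}\qquad h_1 : 1\to 2,\ 2\to 22
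\]
at the even and the odd positions, respectively, generates the Kolakoski word $1221121221\cdots$ from the seed $12$, see~\cite{CKL}. The Thue--Morse word in base $3/2$ has the same format; see~\cite{CERS} for recent work and open problems on these two words.

Endrullis and Hendriks~\cite{EH} proved that large PD0L systems are universal. Every computable word can be \emph{prefix embedded} and \emph{sparsely embedded} in a PD0L word (Definition~\ref{def:embed}). For binary words their systems have $18$ letters, and the number of morphisms is the common denominator of a Fractran program for the word. This number exceeds $5\cdot10^{17}$ for their binary counter. They close by suggesting that an encoding of Turing machines might need fewer morphisms.

We show that universality is already present in the format of the Kolakoski word. Our main results are the following.
\begin{itshape}
Let $|\Sigma|\ge2$ and let $\seq w\in\Sigma^\omega$ be computable. There are PD0L words $\seq u_1,\seq u_2,\seq u_3$, each generated by two non-erasing morphisms from a start symbol that occurs only once, such that
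\begin{enumerate}[I.]
\item $\seq w$ is prefix embedded in $\seq u_1$, whose alphabet depends only on $\Sigma$ (Theorem~\ref{thm:prefix});
\item $\seq w$ is sparsely embedded in $\seq u_2$, which has at most $|\Sigma|+1$ auxiliary letters besides the start symbol (Theorem~\ref{thm:sparse});
\item $\seq w$ is a finite state transduct of $\seq u_3$, which has only two letters besides the start symbol (Theorem~\ref{thm:fst}).
\end{enumerate}
\end{itshape}
The number of morphisms is optimal in all three statements, and so is the number of recurring letters in~III. For binary words, the case treated in detail in~\cite{EH}, the number of recurring letters in~II is optimal too: some computable words require three auxiliary letters that occur infinitely often (Theorem~\ref{thm:lower}). For larger $\Sigma$ the bound in~II is optimal up to a constant factor (Proposition~\ref{prop:linear}).

For two non-erasing morphisms we further obtain:
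\begin{enumerate}[(1)]
\item Over three letters, the occurrence of a factor is undecidable.
\item Over five letters, the occurrence of a letter and the equality of two generated words are undecidable.
\item Over two letters, it is undecidable whether all iterates of the seed have even length.
\item There is an explicit system over three letters, with images of length at most four, whose word has exponential subword complexity.
\end{enumerate}

The closest earlier results on small systems concern tag systems, which can be read as erasing PD0L systems. Period two is universal over large alphabets, by Cocke and Minsky~\cite{CM}. Two letters are universal for large periods, by Cook~\cite{Cook} and Neary~\cite{Neary}. The difficulty is to make both parameters small at once. Indeed, halting and reachability are decidable for tag systems with two letters and deletion number two~\cite{DeMol}.

Our approach is to let words act on sequences of parities. This turns a system into a group of automorphisms of the binary tree. We construct the group first and read off the morphisms afterwards. Three ideas are borrowed. Packing many generators into one, and recovering them by commutators, goes back to Neumann and Neumann~\cite{NN}. Moving a commutator down the tree is a standard technique for weakly branch groups~\cite{BGS,GZ}. Our encoding of a machine, by powers that are halved or doubled and that conjugate an output element, follows Bartholdi and Mitrofanov~\cite{BM}. In their groups, the degree of the tree and the number of generators grow with the machine. Here both are two.

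Sections~\ref{sec:pdol} and~\ref{sec:tree} introduce PD0L systems and tree automorphisms. Section~\ref{sec:group} contains the group construction, and Section~\ref{sec:signals} uses it to run a machine on two letters. We prove I--III and (1)--(3) in Section~\ref{sec:comp}, the lower bounds in Section~\ref{sec:lower}, and (4) in Section~\ref{sec:exp}.

\section{D0L Systems with Periodic Control}\label{sec:pdol}

Positions in a word are counted from $0$. Bits are added modulo $2$, and a bar denotes the complement of a bit or of a sequence of bits.

\begin{definition}
Let $H=\tup{h_0,\dots,h_{p-1}}$ be a tuple of morphisms of $\Gamma^*$. For a finite or infinite word put
\[
  H_c(a_0a_1a_2\cdots)=h_c(a_0)\,h_{c+1}(a_1)\,h_{c+2}(a_2)\cdots,
\]
with indices modulo $p$, and write $H$ for $H_0$. If $s\in\Gamma^+$ is a prefix of $H(s)$, then $\tup{\Gamma,H,s}$ is a \emph{PD0L system}. It generates the \emph{PD0L word} $H^\omega(s)=\lim_n H^n(s)$. We call the system \emph{alternating} if $p=2$, both morphisms are non-erasing, and $H(s)\ne s$.
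\end{definition}

For an alternating system with $H(s)=sv_0$ we have
\begin{equation}\label{eq:lines}
  H^\omega(s)=s\,v_0v_1v_2\cdots,\qquad v_{n+1}=H_{c_n}(v_n),
\end{equation}
where $c_n$ is the parity of the position at which $v_n$ begins.

\begin{definition}[\cite{EH}]\label{def:embed}
Let $\Sigma\subset\Gamma$, $\seq w\in\Sigma^\omega$ and $\seq u\in\Gamma^\omega$. Call the letters of $\Gamma\setminus\Sigma$ \emph{auxiliary}. The word $\seq w$ is \emph{sparsely embedded} in $\seq u$ if erasing the auxiliary letters of $\seq u$ leaves $\seq w$.

Given auxiliary letters $\ml$ and $\mr$, call a factor $\ml v\mr$ \emph{marked} if $v$ contains no $\mr$. The word $\seq w$ is \emph{prefix embedded} in $\seq u$ if the marked factors of $\seq u$ are exactly the words $\ml v\mr$ with $v$ a prefix of $\seq w$, and every occurrence of a letter of $\Sigma$ lies inside a marked factor.
\end{definition}

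\begin{remark}
One morphism does not suffice for any of I--III. Morphic words have at most quadratic subword complexity~\cite{ELR}, and their infinite finite state transducts are morphic~\cite[Theorem~7.9.1]{AS}, whereas a computable word may contain every finite word. In~III one recurring letter does not suffice either, since transducts of ultimately periodic words are ultimately periodic.
\end{remark}

\section{Words as Tree Automorphisms}\label{sec:tree}

Let $\Aut$ be the group of permutations of $\{0,1\}^*$ that preserve lengths and the prefix order. It acts on the right, on finite and on infinite words. The \emph{section} $g|_v$ of $g$ at $v$ is defined by
\[
  (vw)\cdot g=(v\cdot g)(w\cdot g|_v),\qquad\text{so that}\qquad (gh)|_v=g|_v\,h|_{v\cdot g}.
\]
A subgroup is \emph{self-similar} if it contains all sections of its elements.

Let $\sigma$ be the automorphism that changes the first bit and nothing else. Let $v*g$ be the automorphism that maps $vw$ to $v(w\cdot g)$ and fixes all words not beginning with $v$. We abbreviate $(0*g_0)(1*g_1)$ to $(g_0,g_1)$. Every $g$ equals either $(g|_0,g|_1)$ or $(g|_0,g|_1)\sigma$, and in the second case we call it \emph{active}. With $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$ we have
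\begin{equation}\label{eq:conj}
  \sigma(g_0,g_1)=(g_1,g_0)\sigma,\qquad (v*g)^h=(v\cdot h)*g^{\,h|_v}.
\end{equation}
If neither of $v,v'$ is a prefix of the other, then $v*g$ and $v'*g'$ commute.

Automorphisms can be defined by recursion~\cite{BS}. Suppose that each of finitely many unknowns is required to equal a product of factors $\sigma$ and $v*W$, with $v$ non-empty and $W$ a group word in the unknowns. Such a system has a unique solution, since it determines the action on words of length $n+1$ from the action on words of length $n$.

\begin{definition}
An \emph{interpretation} of a pair $\tup{h_0,h_1}$ of morphisms of $\{\lx,\ly\}^*$ is a monoid morphism $\val{\cdot}:\{\lx,\ly\}^*\to\Aut$ such that, for both letters $a$, the \emph{value} $\val a$ is active and $\val a|_c=\val{h_c(a)}$ for $c=0,1$.
\end{definition}

\begin{lemma}\label{lem:link}
Given an interpretation, let $v_0\in\{\lx,\ly\}^*$, let $c_0c_1\cdots\in\{0,1\}^\omega$, and put $v_{n+1}=H_{c_n}(v_n)$. Then bit $n$ of $(c_0c_1\cdots)\cdot\val{v_0}$ is $c_n+|v_n|$.
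\end{lemma}
\begin{proof}
Induction on $|v|$ gives $c\cdot\val v=c+|v|$ and $\val v|_c=\val{H_c(v)}$. Apply this to $v_0,v_1,\dots$ in turn.
\end{proof}

The parities therefore depend only on the values of the images $h_c(a)$. Any image can be replaced by another word with the same value.

\section{Self-Similar Groups with Two Generators}\label{sec:group}

Fix the word $\gamma=10100$. For a parameter $\theta\in\Aut$, to be chosen later, define
\[
  z'=\gamma*\theta,\qquad z=(z',1),\qquad t=(z,1)\sigma,\qquad b=(b,t)\sigma,
\]
and put $a=bt$ and $\rho=[b^4,a^4]$. Let $F$ be the group generated by $b$ and $t$. For a group $K$ with $F\le K\le\Aut$, let $N(K)$ be the normal closure of $\rho$ in $K$, and let $\partial K$ be the group generated by all $g|_0$ and $g|_1$ with $g\in K$. Write $N=N(F)$.

We will store the generators of a computation in $\theta$ and then show that they belong to $F$. The next three lemmas hold for every $\theta$.

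\begin{lemma}\label{lem:comm}
$0*\rho=[a^4,b^8]=[(b\sigma)^4,b^8]$. In particular, $0*\rho=\rho^{-1}(\rho^{-1})^{b^4}\in N$.
\end{lemma}
\begin{proof}
No non-empty proper prefix of $\gamma$ is a suffix of $\gamma$. Hence the elements $v\gamma*\theta$ with $|v|\le4$ commute with each other. They include $z$ and $z'$. Put $\delta=(zz',zz')$. From~\eqref{eq:conj} we compute
\begin{equation}\label{eq:table}
\begin{aligned}
  t^2&=(z,z), & tz&=(z,z')\sigma, & zt&=(z'z,1)\sigma,\\
  a&=(b,tz), & tb&=(zt,b), & b^2&=(a,tb),\\
  a^2&=(b^2,\delta), & (tb)^2&=(\delta,b^2), & b^4&=(a^2,(tb)^2).
\end{aligned}
\end{equation}
Thus $b^4=(00*b^2)(01*\delta)(10*\delta)(11*b^2)$. Each of $\delta$, $01*\delta$ and $10*\delta$ is a product of elements $v\gamma*\theta$ with $|v|\le4$. Moreover $z$ and $z'$ move only words beginning with $01$ and $10$, respectively. So $z$ and $z'$ commute with $\delta$ and with $b^4$. It follows that $\delta$ and $t^2$ commute with $(tb)^4=(\delta^2,b^4)$. Both commutators can now be read off from
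\[
  a^4=(b^4,\delta^2),\qquad (b\sigma)^4=(b^4,t^4),\qquad b^8=(a^4,(tb)^4).
\]
The last claim is the identity $[g,h^2]=[g,h][g,h]^h$.
\end{proof}

\begin{lemma}\label{lem:branch}
If $F\le K$, then $F\le\partial K$, and $v*N(\partial^{|v|}K)\le N(K)$ for every word $v$. In particular, $v*N\le N$.
\end{lemma}
\begin{proof}
The sections of $b$ are $b$ and $t$, so $F\le\partial K$. Note that $1\cdot t=0$ and $t|_1=1$. Hence, for $f\in K$ and a bit $c$, the element $t^{-c}f\,t^{\,c\cdot f}$ fixes $0$ and has section $f|_c$ there. Consequently every $g\in\partial K$ equals $f|_0$ for some $f\in K$ that fixes $0$. By~\eqref{eq:conj} and Lemma~\ref{lem:comm},
\begin{equation}\label{eq:lift}
  c*\rho^g=(0*\rho)^{ft^{-c}}\in N(K).
\end{equation}
So $c*N(\partial K)\le N(K)$, and the claim follows by induction on $|v|$.
\end{proof}

A \emph{gate} is a formal product of conjugates of $\rho^{\pm1}$ by group words in $b$ and $t$. It is an expression that does not depend on $\theta$, and for each $\theta$ it denotes an element of $N$.

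\begin{lemma}\label{lem:gates}
\begin{enumerate}[(i)]
\item For every gate $g$ and every word $v$, there is a gate that denotes $v*g$ for all $\theta$.
\item For every word $\alpha$ with $|\alpha|\ge6$, there is a gate $f_\alpha$ such that
\[
  (\alpha\,c\,dd\,w)\cdot f_\alpha=\alpha\,\bar c\,dd\,w
\]
for all $\theta$, all bits $c,d$ and all words $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a group word $g$ in $b,t$, let $\hat g$ result from the substitution $b\mapsto bt$, $t\mapsto t^{-1}b$. For every $\theta$, the element $\hat g$ fixes $0$ and has section $g$ there. Taking $f=\hat g$ in~\eqref{eq:lift} and using Lemma~\ref{lem:comm} gives~(i).

By~(i) it suffices to prove~(ii) for $|\alpha|=6$. Let $\alpha_0=000110$. By~\eqref{eq:table}, $\rho$ fixes $\alpha_0$, and its sections at the six non-empty prefixes of $\alpha_0$ are
\[
  [a^2,b^4],\quad [b^2,a^2],\quad [a,b^2],\quad [tz,tb],\quad (tz)^{-1}b,\quad z'^{-1}t.
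\]
The last one equals $(\gamma*\theta^{-1})(00\gamma*\theta)\sigma$. Since $cdd$ is neither $101$ nor $001$, it maps $cddw$ to $\bar cddw$. So we can take $f_{\alpha_0}=\rho$.

The word $t^c\hat g\,t^{-c'}$ maps $c$ to $c'$ with section $g$. Applying this six times, starting from $g=1$, gives a word $f$ with $\alpha_0\cdot f=\alpha$ and $f|_{\alpha_0}=1$ for all $\theta$. Take $f_\alpha=\rho^f$.
\end{proof}

We come to the key construction. It says that a finite system of recursive definitions built from gates can be solved inside $F$ itself.

\begin{theorem}\label{thm:group}
Let $L\ge9$ and let $\mathcal K$ be a finite set of symbols. For each $k\in\mathcal K$, let there be given a gate $g_k$, a set $\mathcal A_k\subseteq\{0,1\}^L$ of words with common prefix $0^9$ or $1^9$, and a group word $k_\beta$ over $\mathcal K$ for each $\beta\in\mathcal A_k$. Then we can choose $\theta$, and an element of $F$ for each symbol, such that
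\begin{enumerate}[(i)]
\item $(\beta w)\cdot k=\bigl(\beta\,(w\cdot k_\beta)\bigr)\cdot g_k$ for all $k\in\mathcal K$, $\beta\in\mathcal A_k$ and words $w$;
\item $F$ is self-similar;
\item $F$ is generated by $b$ and $\sigma$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $f_k$ be $f_{0^6}$ or $f_{1^6}$, according to the common prefix of $\mathcal A_k$. It changes the seventh bit of every word in $\mathcal A_k$, so $\mathcal A_k\cdot f_k$ is disjoint from $\mathcal A_k$. Choose distinct words $v_k$ of a common length $m$, and put
\[
  p_k=\prod_{\beta\in\mathcal A_k}\beta*k_\beta,\qquad
  k=p_k\,(p_k^{-1})^{f_k}\,g_k,\qquad
  \theta=\prod_{k\in\mathcal K}v_k*p_k .
\]
Regard $k$ and $\theta$ as abbreviations. Together with the equations for $b$ and $t$, this is a recursive definition of $b$, $t$ and the $p_k$ as in Section~\ref{sec:tree}, so it has a solution. The factor $(p_k^{-1})^{f_k}$ fixes all words with a prefix in $\mathcal A_k$, which gives~(i). We still have to show that the symbols lie in $F$, and to prove (ii) and~(iii).

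Let $P$ be the finite set of all $z|_v$ with $|v|\le6+m$ and all $p_k|_v$ with $|v|<L$. Let $S$ be the group generated by $b$, $t$ and $P$. It contains the symbols and is self-similar. Since $p_k=z|_{0\gamma v_k}$, every element of $P$ is a section of $t$. So the increasing chain $F\le\partial F\le\partial^2F\le\cdots$ satisfies
\begin{equation}\label{eq:stable}
  \partial^jF=S\quad\text{for all large } j,
\end{equation}
and in particular $\partial S=S$.

Put $M=N(S)$, and let $M_j$ be the product of the groups $v*M$ with $|v|=j$. By Lemma~\ref{lem:branch} we have $M\ge M_1\ge M_2\ge\cdots$, and by~\eqref{eq:conj} every $M_j$ is normal in $S$. Each symbol $k=[p_k^{-1},f_k]\,g_k$ lies in $M$, because $f_k$ and $g_k$ do. Each element of $P$ is a product of elements $v*k_\beta$ with $v$ non-empty. Hence $P\subseteq M_1$ and $S=FM_1$. Taking the normal closure of $\rho$ modulo $M_1$, we find
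\[
  M=NM_1.
\]
For $|v|=j$ this yields $v*M=(v*N)(v*M_1)\le NM_{j+1}$. So $M_j\le NM_{j+1}$, and by induction $M=NM_j$ for all $j$. On the other hand, for large $j$, equation~\eqref{eq:stable} and Lemma~\ref{lem:branch} give
\[
  v*M=v*N(\partial^jF)\le N\qquad(|v|=j),
\]
that is, $M_j\le N$. Therefore $M=N$. Thus $P$ and all symbols lie in $N$, and $S=F$. This proves~(ii).

As $z\in N$, we have $\sigma=(0*z)^{-1}t\in F$. Conversely, let $G$ be the group generated by $b$ and $\sigma$. It contains $0*\rho$ by Lemma~\ref{lem:comm}. Conjugating by words in $b\sigma=(b,t)$ and $\sigma b=(t,b)$ shows that $0*N\le G$. Hence $t=(0*z)\sigma\in G$, which proves~(iii).
\end{proof}

\begin{corollary}\label{cor:letters}
For $F$ as in Theorem~\ref{thm:group}, there is a pair of non-erasing morphisms of $\{\lx,\ly\}^*$ with an interpretation such that the values of the non-empty words are exactly the elements of $F$, and
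\[
  \val{(\lx\lx\ly)^2}=1,\qquad 0^\omega\cdot\val\lx=1^\omega .
\]
\end{corollary}
\begin{proof}
Put $\val\lx=b$ and $\val\ly=b^{-2}\sigma$. These elements are active and generate $F$, and $\val{\lx\lx\ly}=\sigma$ has order two. So their inverses are $\val{\lx\ly\lx\lx\ly}$ and $\val{\lx\lx\ly\lx\lx}$, and every element of $F$ is the value of a non-empty word. Since $F$ is self-similar, we can choose such words for the four sections $\val\lx|_c$ and $\val\ly|_c$, and take them as $h_c(\lx)$ and $h_c(\ly)$. Finally, $b=(b,t)\sigma$ maps $0^\omega$ to $1^\omega$.
\end{proof}

\section{Two Letters for Computing Signals}\label{sec:signals}

Fix an integer $\kappa\ge1$. Our computations report their results by pairs of signals. The gap inside a pair is prescribed exactly, and the waiting time before it is prescribed modulo $\kappa$.

\begin{definition}
A \emph{schedule} is the finite or infinite list of pairs $(r_i,d_i)\in\nat^2$ printed by a program. A sequence $\xi\in\{0,1\}^\omega$ \emph{realizes} the schedule if
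\[
  \xi=0^{t_0}\,1\,0^{d_0}\,1\;0^{t_1}\,1\,0^{d_1}\,1\cdots\qquad\text{with } t_i\equiv r_i \pmod\kappa,
\]
where $0^\omega$ is appended if the list is finite.
\end{definition}

\begin{theorem}\label{thm:engine}
There is a pair of morphisms as in Corollary~\ref{cor:letters}, depending only on $\kappa$, with the following property. From a program for a schedule one can compute words $W,W'\in\{\lx,\ly\}^+$ such that $\xi=0^\omega\cdot\val W$ realizes the schedule and $1^\omega\cdot\val{W'}=\bar\xi$.
\end{theorem}

For the proof, let $L=37\kappa$, $O=\{0,1\}^{L-18}$ and $\square=0^{L-18}$. We cut sequences into blocks of length $L$ of the form
\[
  \beta(c,o)=0^9\,c\,0^6\,o\,00\qquad(c\in\{0,1\},\ o\in O).
\]
The bit $c$ serves for internal communication, and the field $o$ holds the output.

\begin{definition}
A \emph{sweeping machine} has a finite set of states. To each state $q$ and bit $c$ it assigns a state $q'$, an output $o\in O$, and numbers $\lambda,\mu,\nu\in\nat$ with $\lambda\mu=0$. In a configuration $(q,m,n)$ with $m,n\in\nat$, it reads $c=m\bmod2$, outputs $o$, and moves to
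\[
  (q',\ \lfloor m/2\rfloor+\lambda n,\ \mu n+\nu).
\]
\end{definition}

\begin{lemma}\label{lem:machine}
There is a sweeping machine with a state $q_0$ and the following property. From a program for a schedule one can compute $m_0$ such that, if $o_0,o_1,\dots$ are the outputs of the run from $(q_0,m_0,0)$, then $\beta(0,o_0)\beta(0,o_1)\cdots$ realizes the schedule.
\end{lemma}
\begin{proof}
We first translate each pair $(r_i,d_i)$ into a word over $O$. Since $\kappa$ divides $L$, the condition on $t_i$ only prescribes the class modulo $\kappa$ of the offset $j$ of the first signal in its block, given the offset of the preceding signal. There are $37$ offsets in this class. At most $18$ of them lie outside the output field, and for at most $18$ the offset $(j+d_i+1)\bmod L$ does. Choose one of the others. The two signals are then represented by a word $o\,\square^e o'$, where $e=0$ and $o'=\square$ if they fall into one block. It suffices to output these words in order, preceded and separated by any numbers of blanks $\square$.

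Take a non-halting one-tape Turing machine with three tape symbols that, given a program, computes the successive triples $(o,e,o')$. It announces a triple by placing two marks on its tape at distance $\lfloor e/5\rfloor$, possibly on the same cell, and entering a state that records $o$, $o'$ and $e\bmod5$. Afterwards it removes the marks and continues. Counting the marks and the presence of the head, a cell has $18$ possible contents. Encode them as non-zero digits in base $32$.

The sweeping machine keeps the used part of the tape in the digits of $m$, and reads one digit every five steps. A step with $(\lambda,\mu,\nu)=(0,32^j,\nu)$, $\nu<32^j$, pushes $j\ge0$ digits onto $n$. When the digit $0$ is read the tape is exhausted. After any remaining pushes, a step with $(\lambda,\mu,\nu)=(1,0,0)$ moves $n$ to $m$. Such a sweep applies a finite state transduction to the tape and reverses it. By buffering two cells, and remembering the orientation and the state of the Turing machine, a sweep can carry out one move of that machine.

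All outputs are blank, except during a sweep in an announcing state. In such a sweep the machine outputs $o$ in the step that completes the reading of the first mark. It outputs $o'$ exactly $(e\bmod5)+1$ steps after completing the second mark. These two outputs are $e+1$ steps apart, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:engine}]
Take the machine of Lemma~\ref{lem:machine}. We apply Theorem~\ref{thm:group} with a symbol $A$ and with symbols $B_q,C_q$ for every state $q$. For each of them, $\mathcal A_k$ is the set of all blocks. The remaining data are as follows, where $q',\lambda,\mu,\nu$ are assigned to $(q,c)$:
\[
\begin{array}{c|c|c}
  k & k_{\beta(c,o)} & g_k\\ \hline
  A & A^c & f_{0^9}\\
  B_q & A^\lambda B_{q'}^{\mu} & 1\\
  C_q & B_{q'}^{\nu}\,C_{q'}\,B_{q'}^{-\nu} & (0^90*g_{q,0})\,(0^91*g_{q,1})
\end{array}
\]
Here, if $o_{q,c}$ is the output assigned to $(q,c)$, then $g_{q,c}$ is the product of the gates $f_{0^6u}$ over all prefixes $u1$ of $o_{q,c}$, shortest first. On a blank field these gates set the bits of $o_{q,c}$ from left to right, and each bit is followed by $00$ when it is set. So $g_{C_q}$ maps $\beta(c,\square)w$ to $\beta(c,o_{q,c})w$. We also include a second copy of all symbols, defined in the same way with all blocks and all addresses of gates complemented.

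For a configuration $(q,m,n)$ put
\[
  D=A^mB_q^{\,n},\qquad g(q,m,n)=D\,C_q\,D^{-1},
\]
and let $c=m\bmod2$. For every $o$, the element $A^m$ maps $\beta(0,o)$ to $\beta(c,o)$ with section $A^{\lfloor m/2\rfloor}$. As $\lambda\mu=0$, the element $D$ maps $\beta(0,o)$ to $\beta(c,o)$ with section
\[
  D'=A^{\lfloor m/2\rfloor+\lambda n}\,B_{q'}^{\,\mu n},
\]
which does not depend on $o$. Hence $g(q,m,n)$ maps $\beta(0,\square)$ to $\beta(0,o_{q,c})$ with section
\[
  D'\,B_{q'}^{\nu}\,C_{q'}\,B_{q'}^{-\nu}\,D'^{-1}=g\bigl(q',\ \lfloor m/2\rfloor+\lambda n,\ \mu n+\nu\bigr).
\]
This is the element of the next configuration. Since $0^\omega=\beta(0,\square)^\omega$, the element $A^{m_0}C_{q_0}A^{-m_0}$ maps $0^\omega$ to the sequence $\xi$ of Lemma~\ref{lem:machine}. Its complemented copy maps $1^\omega$ to $\bar\xi$. By Corollary~\ref{cor:letters} we can fix, once and for all, words for the symbols and their inverses. Then $W$ and $W'$ are computable from $m_0$.
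\end{proof}

\section{Turing Completeness of Two Non-Erasing Morphisms}\label{sec:comp}

In this section $h_0$ and $h_1$ act on $\lx,\ly$ as in Theorem~\ref{thm:engine}. Unless stated otherwise we take $\kappa=1$ and omit the $r_i$. To produce output, we put a word $\pi_0$ over further letters between two words over $\{\lx,\ly\}$. The left word delivers the signals to the descendants of $\pi_0$, and the right word restores the parity.

\begin{lemma}\label{lem:frame}
Let $\Delta$ be an alphabet disjoint from $\{\ls,\lx,\ly\}$. Let $h_0,h_1$ map the letters of $\Delta$ to words over $\Delta$ of odd length, and let $\pi_0\in\Delta^+$ have odd length. From a program for a schedule one can compute $U,V\in\{\lx,\ly\}^+$ such that, with $h_0(\ls)=h_1(\ls)=\ls\,U\pi_0V$,
\[
  H^\omega(\ls)=\ls\prod_{n\ge0}U_n\pi_nV_n,\qquad \pi_{n+1}=H_{\xi(n)}(\pi_n),
\]
where $U_n,V_n\in\{\lx,\ly\}^+$ and $\xi$ realizes the schedule.
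\end{lemma}
\begin{proof}
Take $W,W',\xi$ from Theorem~\ref{thm:engine}. Choose $U,V$ with $\val U=\val\lx^{-1}\val W$ and $\val V=\val{W'}^{-1}$. Then $1^\omega\cdot\val U=\xi$ and $\bar\xi\cdot\val V=1^\omega$. Put $U_0=U$, $U_{n+1}=H_1(U_n)$, and $V_0=V$, $V_{n+1}=H_{\bar\xi(n)}(V_n)$.

Suppose that the word $v_n$ of~\eqref{eq:lines} equals $U_n\pi_nV_n$ and begins at an odd position. This holds for $n=0$. By Lemma~\ref{lem:link}, $\pi_n$ begins at parity $\xi(n)$. Its length is odd, so $V_n$ begins at parity $\bar\xi(n)$. Hence $v_{n+1}=U_{n+1}\pi_{n+1}V_{n+1}$, and by Lemma~\ref{lem:link} again, it begins at an odd position.
\end{proof}

\begin{theorem}\label{thm:prefix}
Let $|\Sigma|=m$. Every computable $\seq w\in\Sigma^\omega$ is prefix embedded in the word of an alternating system with $2(m+2)^2+m+5$ letters.
\end{theorem}
\begin{proof}
Let $\Sigma=\{0,\dots,m-1\}$, and let $w_i$ be the prefix of $\seq w$ of length $i$. We use the schedule
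\[
  d_0d_1d_2\cdots=w_0\,m\,w_1\,m\,w_2\,m\cdots.
\]
A value $d<m$ will append the letter $d$ to a hidden word, and the value $m$ will reveal that word. The values are recovered from $\xi$ by an automaton with states $\bot,0,\dots,m$. In state $\bot$ it stays on input $0$ and goes to state $0$ on input $1$. In state $d$ it goes to $\min(d+1,m)$ on input $0$, and on input $1$ it \emph{issues} $d$ and returns to $\bot$.

Let $\Delta$ consist of the letters of $\Sigma\cup\{\ml,\mr\}$, which both morphisms fix, and of \emph{hidden} letters $\tup{a,p,j}$, where $a\in\Sigma\cup\{\ml,\mr\}$, $p$ is a state and $j$ is a bit. To define $h_c(\tup{a,p,j})$, feed the bit $c+j$ to the automaton in state $p$, and let $p'$ be the new state. Put
\[
  h_c(\tup{a,p,j})=
  \begin{cases}
    \tup{d,p',j}\,\tup{\mr,p',\bar\jmath}\,\mr & \text{if $a=\mr$ and $d<m$ is issued,}\\
    \mr\,\tup{\ml,p',\bar\jmath}\,\tup{\mr,p',j} & \text{if $a=\mr$ and $m$ is issued,}\\
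    a & \text{if $a\ne\mr$ and $m$ is issued,}\\
    \tup{a,p',j} & \text{otherwise.}
  \end{cases}
\]
Apply Lemma~\ref{lem:frame} with $\pi_0=\tup{\ml,\bot,0}\,\tup{\mr,\bot,1}\,\mr$. All images have odd length, so the bit $j$ of a hidden letter always equals the parity of its position within $\pi_n$. Such a letter is rewritten by $h_c$ with $c+j=\xi(n)$. Thus all hidden letters run the automaton on $\xi$ in step. By induction, if $m$ has been issued $i$ times and the letters of $v$ have been issued since then,
\[
  \pi_n\in\ml w_0\mr\cdots\ml w_{i-1}\mr\;(\text{a hidden copy of }\ml v\mr)\;\mr^+ .
\]
The conditions of Definition~\ref{def:embed} follow.
\end{proof}

\begin{theorem}\label{thm:sparse}
Let $|\Sigma|\ge2$. Every computable $\seq w\in\Sigma^\omega$ is sparsely embedded in the word of an alternating system with at most $|\Sigma|+1$ auxiliary letters, besides a start symbol that occurs once.
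\end{theorem}
\begin{proof}
Let $\kappa=|\Sigma|-1$ and write $\Sigma=\{a_0,\dots,a_{\kappa-1},e\}$ with $e\ne\seq w(0)$. If $\seq w=ve^\omega$, let both morphisms be given by $\ls\to\ls v\qq$, $\qq\to e\qq$, and $a\to\lx$ for $a\in\Sigma\cup\{\lx\}$.

Otherwise $\seq w=a_{r_0}e^{d_0}a_{r_1}e^{d_1}\cdots$, and the pairs $(r_i,d_i)$ form a schedule. Let $\Delta=\Sigma\cup\{\qq_0,\dots,\qq_{\kappa-1}\}$, with indices modulo $\kappa$, and put
\[
  h_0(\qq_j)=\qq_{j+1},\qquad h_1(\qq_j)=a_j,\qquad h_0(a)=e,\qquad h_1(a)=\qq_0\qquad(a\in\Sigma).
\]
Apply Lemma~\ref{lem:frame} with $\pi_0=\qq_0$. Every $\pi_n$ is a single letter. The factor $0^{t_i}10^{d_i}1$ of $\xi$ takes it from $\qq_0$ through auxiliary letters to $\qq_{r_i}$, then to $a_{r_i}$, then $d_i$ times to $e$, and back to $\qq_0$. So the letters of $\Sigma$ in $H^\omega(\ls)$ spell $\seq w$.
\end{proof}

For binary words the whole alphabet is thus $\{\ls,\lx,\ly,\qq_0,0,1\}$. If a transducer may read the output, the alphabet $\Delta$ is not needed at all.

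\begin{theorem}\label{thm:fst}
Every computable word is a finite state transduct of a word in $\ls\{\lx,\ly\}^\omega$ generated by an alternating system over $\{\ls,\lx,\ly\}$.
\end{theorem}
\begin{proof}
The word $(\lx\ly\lx)^2$ has value $1$, so we may insert it between any two adjacent letters $\ly$. As the values form a group, each of them is therefore taken by a $\ly\ly$-free word with any prescribed $\ly\ly$-free prefix and any prescribed last letter. Choose the four images anew, $\ly\ly$-free and with unchanged values, so that
\[
  h_c(\lx)=\lx\cdots\lx,\qquad h_0(\ly)=\ly\lx\lx\cdots\ly,\qquad h_1(\ly)=\ly\lx\ly\cdots\ly .
\]
Given a schedule, choose $\ly\ly$-free words $U=\lx\cdots\ly$ and $V=\ly\lx\lx\cdots\lx$ such that $\xi=1^\omega\cdot\val U$ realizes it and $\val V=\val U^{-1}$. Put $h_c(\ls)=\ls UV$. As in Lemma~\ref{lem:frame},
\[
  H^\omega(\ls)=\ls\prod_{n\ge0}U_nV_n,\qquad U_{n+1}=H_1(U_n),\qquad V_{n+1}=H_{\xi(n)}(V_n).
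\]
The morphisms preserve first and last letters and the absence of $\ly\ly$. So $\ly\ly$ occurs exactly at the junctions of $U_n$ with $V_n$. Junction $0$ is followed by $\lx\lx$. Junction $n+1$ is followed by $\lx\lx$ if $\xi(n)=0$, and by $\lx\ly$ if $\xi(n)=1$. A transducer can thus recover $\xi$. For $\seq w\in\{0,\dots,m-1\}^\omega$ and the schedule $d_i=\seq w(i)$, it can then recover $\seq w$.
\end{proof}

\begin{corollary}
The following questions about an alternating system $\tup{\Gamma,H,s}$ are undecidable:
\begin{enumerate}[(1)]
\item for $\Gamma=\{\ls,\lx,\ly\}$, whether $\ly\ly\lx\ly$ occurs in $H^\omega(s)$;
\item for $|\Gamma|=5$, whether a given letter occurs in $H^\omega(s)$, and whether a second such system generates the same word;
\item for $|\Gamma|=2$, whether all words $H^n(s)$ have even length.
\end{enumerate}
\end{corollary}
\begin{proof}
It is undecidable whether a program prints anything, that is, whether $\xi\ne0^\omega$. In the proof of Theorem~\ref{thm:fst} this holds if and only if $\ly\ly\lx\ly$ occurs, which gives~(1).

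For~(2), use Lemma~\ref{lem:frame} with $\Delta=\{\qq,0\}$, $\pi_0=\qq$, $h_0(\qq)=\qq$ and $h_1(\qq)=h_c(0)=0$. The letter $0$ occurs if and only if $\xi\ne0^\omega$. This is also exactly when redefining $h_1(\qq)=\qq$ changes the word.

For~(3), choose the word $W$ of Theorem~\ref{thm:engine} to begin with $\lx$. Then replace $h_0(\lx)$ by a word of the same value that has $W$ as a proper prefix. Now $\tup{\{\lx,\ly\},H,W}$ is an alternating system, and $|H^n(W)|\equiv\xi(n)\pmod2$ by Lemma~\ref{lem:link}.
\end{proof}

\section{Lower Bounds on the Alphabet}\label{sec:lower}

Our computation uses both $\lx$ and $\ly$ at both parities. If there are only two recurring auxiliary letters, one of these four combinations must be given up to produce output. We show that the remaining three cannot compute.

\begin{lemma}\label{lem:decide}
Given non-erasing morphisms $h_0,h_1$ of $\Gamma^*$, distinct letters $\lx,\ly\in\Gamma$, and $v\in\Gamma^+$, it is decidable whether the unique infinite word $\seq u$ with $\seq u=vH(\seq u)$ lies in $\{\lx,\ly\}^\omega$.
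\end{lemma}
\begin{proof}
We can compute $\seq u$, and we can test the equation on any ultimately periodic candidate. If $\seq u=p\seq u'$ and $vH(p)=pv'$, then $\seq u'=v'H_{|p|}(\seq u')$. So we may check and remove a prefix, exchanging $h_0$ and $h_1$ if its length is odd.

Call $(a,c)\in\{\lx,\ly\}\times\{0,1\}$ \emph{bad} if $h_c(a)\notin\{\lx,\ly\}^*$. If $\seq u\in\{\lx,\ly\}^\omega$ and $(a,c)$ is bad, then $a$ never occurs at parity $c$. If no pair is bad, it suffices to inspect $v$. If two or more are bad, there is at most one candidate, and it is periodic. So we may assume that $(\ly,1)$ is the only bad pair.

Put $A=\lx\lx$ and $B=\ly\lx$. The question is whether $\seq u\in\{A,B\}^\omega$. The words $\alpha=H(A)$ and $\beta=H(B)$ lie in $\{\lx,\ly\}^*$ and have length at least two. If neither contains $\ly$, the only candidate is $v\lx^\omega$. In the other two cases we cut $\seq u$ into pieces.

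\smallskip\noindent
\emph{Case 1: $\beta=\lx^i\beta'$, where $\beta'$ begins with $\ly$.} First test whether $\seq u=\lx^\omega$. If not, the first other letter must be a $\ly$ at an even position, and we may assume that $\seq u$ begins with it. Suppose that $\seq u\in\{A,B\}^\omega$. Every $B$ produces a later $\ly$, so $\seq u$ is a product of \emph{pieces} $BA^n$. The equation becomes
\[
  \seq u=v\lx^i\prod\bigl(\beta'\alpha^n\lx^i\bigr),
\]
with one factor for each piece. The word $v\lx^i$ and all these factors begin with $\ly$, so they are products of pieces. Accordingly, we say that $BA^n$ \emph{fails} if $\beta'\alpha^n\lx^i$ is not a product of pieces, and otherwise we call those pieces its \emph{children}.

If $\alpha$ contains $\ly$, then failure and the set of children depend only on $\min(n,2)$. If $\alpha=\lx^k$, then only the last child depends on $n$. It is $BA^{(kn+e)/2}$ for a fixed integer $e$, with failure if this exponent is not an integer.

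\smallskip\noindent
\emph{Case 2: $\beta=\lx^k$ and $\alpha$ contains $\ly$.} Now $h_1(\lx)$ is a power of $\lx$, so $\alpha=\lx^i\alpha'\lx^j$, where $\alpha'$ begins with $\ly$ and ends with $\ly\lx$. The word $\seq u$ cannot end in $A^\omega$ or $B^\omega$. Reading it in blocks of two letters, we therefore meet either an illegal block or $BA$. In the second event we remove everything before that $A$. Suppose that $\seq u\in\{A,B\}^\omega$, and take as \emph{pieces} its maximal runs $A^n$ and $B^m$. The equation becomes
\[
  \seq u=v\lx^i\prod\bigl((\alpha'\lx^{j+i})^{n-1}\alpha'\bigr)\bigl(\lx^{j+km+i}\bigr),
\]
with two factors for each consecutive pair $A^nB^m$. The word $v\lx^i$ begins and ends with $A$. The first factor begins and ends with $B$, and the second is a non-empty run of $A$'s. The \emph{children} of $A^n$ and of $B^m$ are the runs of the first and of the second factor, respectively. A piece \emph{fails} if its factor is not in $\{A,B\}^*$.

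If $\alpha\notin B^+$, then failure and the set of children of $A^n$ depend only on $\min(n,2)$. If $\alpha=B^\ell$, then $A^n$ has the single child $B^{\ell n}$, whose child is $A^{k\ell n/2}$.

\smallskip
In both cases, $\seq u\in\{A,B\}^\omega$ if and only if $v\lx^i$ is a product of pieces of the stated form and neither these pieces nor their descendants fail. We have seen that this is necessary. Conversely, listing the pieces generation by generation gives a word in $\{A,B\}^\omega$ that solves the equation.

In the first alternative of either case there are only finitely many distinct descendants, and we inspect them all. In the second alternative we must decide whether finitely many given integers remain integers under iteration of a map $n\mapsto(Kn+e)/2$, with fixed integers $K$ and $e$. If $K$ is even, the first step settles this. If $K$ is odd, each step multiplies $(K-2)n+e$ by $K/2$. Then the iterates remain integers if and only if $(K-2)n+e=0$.
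\end{proof}

\begin{theorem}\label{thm:lower}
Let $|\Sigma|\ge2$. There is a computable $\seq w\in\Sigma^\omega$ such that, whenever $\seq w$ is sparsely embedded in the word of an alternating system, at least three auxiliary letters occur infinitely often in that word.
\end{theorem}
\begin{proof}
Enumerate all tuples consisting of an alternating system $\tup{\Gamma,H,s}$ with $\Gamma\supset\Sigma$, two auxiliary letters $\lx,\ly$, and a number $n_0\ge|s|$. For tuple $i$, scan $H^\omega(s)$ in search of its $(i+1)$-st letter from $\Sigma$. At each position from $n_0$ on, give up if the current letter is outside $\Sigma\cup\{\lx,\ly\}$, or if the remaining suffix lies in $\{\lx,\ly\}^\omega$. The latter is decidable by Lemma~\ref{lem:decide}. As long as we do not give up, another letter outside $\{\lx,\ly\}$ lies ahead, so the scan terminates. Let $\seq w(i)$ be the least letter of $\Sigma$ that differs from the letter found, if one was found.

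Suppose that a system embeds $\seq w$ with at most two recurring auxiliary letters. After adding unused letters if necessary, it appears in some tuple $i$ for which the scan never gives up. That scan finds the letter $\seq w(i)$, a contradiction.
\end{proof}

For larger alphabets the number of auxiliary letters has to grow linearly.

\begin{proposition}\label{prop:linear}
There is a computable $\seq w\in\Sigma^\omega$ for which every sparse embedding in the word of an alternating system has at least $(|\Sigma|-3)/2$ recurring auxiliary letters.
\end{proposition}
\begin{proof}
Choose $\seq w$ so that, for all distinct $a,b\in\Sigma$, it has infinitely many prefixes $va^nba^n$ with $n=(|v|+2)^2$. Let it be sparsely embedded in $\seq u=H^\omega(s)$, and let $C$ bound the lengths of the images. The \emph{content} of an image is what remains after erasing its auxiliary letters. As $\seq u=H(\seq u)$, the contents of the images of the successive letters of $\seq u$ spell $\seq w$. Let $\mathcal C$ be the set of contents of images of recurring auxiliary letters. It suffices to show $|\mathcal C|\ge|\Sigma|-3$.

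Let $m$ be the number of letters $a\in\Sigma$ for which $\mathcal C$ has no word in $a^+$. Take two such letters $a\ne b$, and a prefix $va^nba^n$ with $v$ sufficiently long. At least $n/C-2>|v|$ non-empty contents lie within the first block $a^n$, and they all come from letters of $\Sigma$. So the letter whose image contains the displayed $b$ is preceded by more than $|v|$ letters of $\Sigma$, and it precedes that $b$. It is therefore $a$ or a recurring auxiliary letter, and the content of its image lies in $a^*ba^*$.

The letter $a$ has only two images, so the first possibility accounts for at most $2m$ of the $m(m-1)$ ordered pairs $(a,b)$. For every other pair, $\mathcal C$ has a word whose set of letters is exactly $\{a,b\}$. Hence $|\mathcal C|\ge|\Sigma|-m+m(m-3)/2\ge|\Sigma|-3$.
\end{proof}

\section{A Concrete PD0L Word with Exponential Subword Complexity}\label{sec:exp}

Lepist\"o~\cite{Lep} asked whether PD0L words can have exponential subword complexity. This was answered in~\cite{EH}, where an example with $16$ morphisms is also presented without proof. Theorem~\ref{thm:prefix} gives examples with two morphisms, but a much smaller one can be written down directly. Let $\Gamma=\{\#,0,1\}$, let both morphisms fix $0$ and $1$, and put
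\[
  h_0(\#)=\#\#00,\qquad h_1(\#)=\#11 .
\]
The generated word is
\[
  H^\omega(\#)=\#\#00\,\#1100\,\#\#001100\,\#11\,\#\#00001100\cdots.
\]

\begin{proposition}
Every word of $\{00,11\}^*$ is a factor of $H^\omega(\#)$. In particular, there are at least $2^m$ factors of length $2m$.
\end{proposition}
\begin{proof}
Number the occurrences of $\#$ from $0$. Digits come in pairs, so occurrence $n$ is rewritten by $h_c$ with $c=n\bmod2$. The last $\#$ of its image has number $f(n)=\lfloor3n/2\rfloor+1$. If occurrence $n$ is followed by the digits $v$, then occurrence $f(n)$ is followed by $ccv$. So occurrence $f^m(n)$ is followed by the doubled parities of $f^{m-1}(n),\dots,f(n),n$.

We finish with the argument used by Terras~\cite{Ter} for the Collatz map. If $n-n'$ is an odd multiple of $2^j$ with $j\ge1$, then $f(n)-f(n')$ is an odd multiple of $2^{j-1}$. Hence the numbers $0\le n<2^m$ give $2^m$ different sequences of parities.
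\end{proof}

\section{Discussion}

We have determined the least number of morphisms for both embeddings. With two morphisms, we have also determined the least number of recurring letters for the sparse embedding of binary words. The images of $\lx$ and $\ly$ arise from the proof of Theorem~\ref{thm:group}, and we have made no attempt to keep them short.

Some questions remain open. Our start symbol occurs only once, but we do not know whether it can be removed. If it is counted, the least alphabet for the sparse embedding of binary words has five or six letters. Similarly, we do not know whether the occurrence of a factor is decidable for two morphisms over exactly two letters. The obstacle is that the seed then lies inside the images of $\lx$ and $\ly$, so that a marker placed in it is copied throughout the word. Finally, the exact number of auxiliary letters is open for sparse embeddings with $|\Sigma|>2$, and for prefix embeddings.

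\end{document}
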